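\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{\textbf{A Short Proof of the Myopic Decode-Forward Rate}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Ong and Motani's achievable rate for
$k$-hop myopic decode-forward in the multiple-relay channel. We regard
everything that the network sends about one message as one codeword, and let
each node rank the candidate codewords by one likelihood ratio. For a wrong
codeword, the ratio has mean at most one. For the right codeword, it grows
exponentially at the node's reception rate. Markov's inequality then gives
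the theorem. We use no typical sets, packing lemma or earlier coding theorem,
and we need no independence between the received blocks. The proof treats all
$k$ at once, includes a check of the memory constraint, and applies to
Gaussian channels as well.
\end{abstract}

\begin{IEEEkeywords}
Achievable rates, decode-forward, likelihood ratio, multiple-relay channel,
myopic coding.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Omniscient Coding}
A transmission in a wireless network is heard by many nodes, so relays can do
more than pass data along a chain of links. In decode-forward, introduced by
Cover and El Gamal~\cite{ce}, a relay recovers each message and then sends it
jointly with the source. Xie and Kumar~\cite{xk} and Kramer, Gastpar and
Gupta~\cite{kgg} treated many relays, using the sliding window decoding of
Carleial~\cite{carleial}. These strategies are \emph{omniscient}: each node
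takes account of all the others.

\subsection{Myopic Coding}
Ong and Motani~\cite{om} asked what can be achieved when a node encodes,
decodes and remembers over $k$ blocks only. Their main
result~\cite[Theorem~3]{om} is an achievable rate for every $k$. They give
the error analysis for $k=2$ and an outline for larger $k$. We know of no
later, shorter proof.

Their analysis follows the pattern used for omniscient coding, of which the
most compact account that we know is~\cite[Ch.~18]{ek}. The decoder runs a
typicality test in each block of its window. One estimates the probability
that a wrong message passes each test, shows that the tests are independent,
and multiplies the estimates. Independent codebooks in neighboring blocks are
introduced to justify the multiplication~\cite{xk,om,gunduz}. Fong and
Tan~\cite{ft} use information density thresholds in place of typicality for
one Gaussian relay, together with binning and a packing lemma. There are also
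general coding theorems for acyclic networks~\cite{lc,ll}, and the one
in~\cite{lc} recovers omniscient decode-forward. These rest on more machinery
and do not address limited memory.

\subsection{Contributions}
We ask how little is needed to prove the myopic rate. Our answers are as
follows.
\begin{itemize}
\item We prove~\cite[Theorem~3]{om} for all $k$ from Markov's inequality, the
law of large numbers and the chain rule. Each decision has one error event.
\item We show how the decoder meets the memory constraint. For $k\ge3$, this
requires a step that the outline in~\cite{om} does not supply.
\item We show that independence between blocks is not needed. The same rate
is achieved when one codebook is reused throughout.
\end{itemize}

The transmission schedule is that of~\cite{om}, and the ideas that we combine
are known. Viewing a staggered transmission as one diagonal codeword comes
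from Foschini's layered space-time architecture~\cite{foschini} and from the
sliding-window superposition coding of Wang \emph{et al.}~\cite{swsc}. Our
estimate~\eqref{eq:error} is the point-to-point argument of
Shannon~\cite{shannon}, in the form obtained by applying Markov's inequality
to the random-coding union bound of Polyanskiy, Poor and Verd\'u~\cite{ppv}.
The genie argument for error propagation is standard in successive
decoding; see, e.g.,~\cite{ru}. We prove everything that we use from these
sources.

\subsection{Paper Outline}
Section~\ref{sec:myopic} states the myopic constraints.
Section~\ref{sec:mrc} states the theorem, compares the proofs, and treats
Gaussian channels. Section~\ref{sec:end} concludes. The whole proof of the
theorem is Appendix~\ref{app:proof}. It does not depend on
Appendices~\ref{app:example} and~\ref{app:variants}, which discuss what the
nodes store.

\section{Myopic Coding}\label{sec:myopic}

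\subsection{Myopic Decode-Forward}
Number the nodes $1,\dotsc,T$ in the order in which data flow. Node~$1$ is
the source and node~$T$ is the destination. Messages
$w_1,\dotsc,w_B\in\{1,\dotsc,M\}$ are sent in $B+T-2$ blocks of $n$ channel
uses each. The source obtains $w_m$ just before block $m$, and node $t\ge2$
decides on $w_m$ at the end of block $m+t-2$. For
$m\notin\{1,\dotsc,B\}$, we set $w_m=1$, a value known to all nodes.

\begin{defn}[{\cite[Definition~1]{om}}]\label{def:myopic}
A decode-forward code is \emph{$k$-hop myopic} if, at every node,
\begin{itemize}
\item each transmitted block depends only on the last $k$ messages obtained;
\item each decision uses only the last $k$ received blocks; and
\item each message is discarded $k$ blocks after it is obtained.
\end{itemize}
\end{defn}

Thus, in block $b$, node $t$ holds its estimates of
\begin{equation}\label{eq:current}
w_{b-t+1},\ w_{b-t},\ \dotsc,\ w_{b-t-k+2}.
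\end{equation}
We call these its \emph{current messages}.

\subsection{What Does a Node Store?}
A node may process a block when it arrives, using the messages that it then
holds, and keep the result for the length of the decoding window. The two-hop
decoder in~\cite[Appendix~B]{om} works in this way: it computes a list of
candidates with the help of a message that it then discards. In the Gaussian
channel, the natural processing is to subtract the known interference.
Appendix~\ref{app:example} shows that such processing is indispensable under
this schedule.

\section{Myopic Coding in the Multiple-Relay Channel}\label{sec:mrc}

\subsection{Channel Model}
The $T$-node multiple-relay channel is memoryless, with transition law
\[
p^*(y_2,\dotsc,y_T\mid x_1,\dotsc,x_{T-1}).
\]
Node $t$ sends $x_t$ and receives $y_t$. The input of a relay may depend only
on its past outputs. Alphabets are finite, except in
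Sections~\ref{sec:gauss} and~\ref{sec:large}.

\subsection{Notation and Definitions}
We write $U_{i:j}=(U_i,\dotsc,U_j)$, which is empty if $i>j$. Bold letters
are sequences of length $n$, and $p$ applied to bold letters is the $n$-fold
product law. Logarithms are to base~2. A \emph{relay order} $\pi$ is a
permutation of $\{2,\dotsc,T-1\}$, extended by $\pi(i)=i$ to all other
integers.

Let the messages be independent and uniform, and let $P_e$ be the probability
that some node decides some message wrongly. A rate $R$ is \emph{achievable}
if there are codes with $B\log M\ge n(B+T-2)R$ and arbitrarily small $P_e$.
As usual, limits of achievable rates are also called achievable.

\subsection{Achievable Rates}

\begin{thm}[Ong and Motani {\cite[Theorem~3]{om}}]\label{thm:main}
Let $1\le k\le T-1$. In a $T$-node memoryless multiple-relay channel, $k$-hop
myopic decode-forward achieves every rate
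\begin{equation}\label{eq:rate}
R\le\max_{\pi}\ \sup_{p}\ \min_{2\le t\le T}
I\big(U_{\pi(t-k)},\dotsc,U_{\pi(t-1)};Y_{\pi(t)}\,\big|\,
U_{\pi(t)},\dotsc,U_{\pi(t+k-1)}\big).
\end{equation}
Here $U_j$ is constant for $j\notin\{1,\dotsc,T-1\}$, and $p$ ranges over the
joint distributions
\begin{equation}\label{eq:law}
\Bigg[\prod_{t=1}^{T-1}p(u_{\pi(t)})\,
p\big(x_{\pi(t)}\mid u_{\pi(t)},\dotsc,u_{\pi(t+k-1)}\big)\Bigg]\,
p^*(y_2,\dotsc,y_T\mid x_1,\dotsc,x_{T-1}).
\end{equation}
\end{thm}

We prove this in Appendix~\ref{app:proof}. Taking $k=1$ with $X_t=U_t$, and
taking $k=2$, gives Theorems~1 and~2 of~\cite{om}.

Table~\ref{tab:diag} shows the idea. Call $U_j$ the $j$-th \emph{layer}. A
message moves down one layer in each block, so its codeword is a diagonal of
the table. From each block in its window, a node obtains a posterior
distribution for one entry of that diagonal. The product of these posteriors
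is a probability distribution, whether or not the blocks are independent.
Its ratio to the prior therefore has mean at most one at any independently
drawn codeword. We need to know nothing else about wrong codewords.

\begin{table}[ht]
\centering
\caption{The message on each layer for $T=5$. The boxes form one codeword.}
\label{tab:diag}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|cccc}
Block & $m$ & $m+1$ & $m+2$ & $m+3$\\ \hline
Layer 1 & $\boxed{w_m}$ & $w_{m+1}$ & $w_{m+2}$ & $w_{m+3}$\\
Layer 2 & $w_{m-1}$ & $\boxed{w_m}$ & $w_{m+1}$ & $w_{m+2}$\\
Layer 3 & $w_{m-2}$ & $w_{m-1}$ & $\boxed{w_m}$ & $w_{m+1}$\\
Layer 4 & $w_{m-3}$ & $w_{m-2}$ & $w_{m-1}$ & $\boxed{w_m}$
\end{tabular}
\end{table}

\subsection{Comparison of the Proofs}
We keep the schedule, the law of large numbers and the chain rule from the
earlier proofs. The following steps are removed.
\begin{itemize}
\item \emph{Typicality estimates.} The proofs in~\cite{om} and~\cite{ek}
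define typical sets and use bounds on their sizes, directly or through the
joint typicality lemma. We use only that a distribution sums to one.
\item \emph{Separate tests and their independence.} For $k=2$, the proof
in~\cite{om} has five error events, and factors the probability of one of
them across blocks. We have one event for any $k$, and never need the joint
law of two received blocks.
\item \emph{Conditioning on past success.} The analysis in~\cite{om}
conditions on correct earlier decisions, an event that depends on the
codebooks. All our probabilities are computed in a system that does not
depend on the decisions.
\end{itemize}

We also avoid a difficulty with the lists in~\cite[Appendix~C]{om}. For
$k\ge3$ and $4\le t\le T-k$, the third list at node $t$ is computed from
$k+2$ consecutive decoded messages. The oldest of them must be discarded
before the newest is decoded. A posterior causes no such difficulty, because
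it can be conditioned on the older messages first and on the newer ones
later.

\subsection{The Gaussian Multiple-Relay Channel}\label{sec:gauss}
Suppose that each $(U_{1:T-1},Y_t)$ has a density with respect to a product
measure, and that the mutual informations in~\eqref{eq:rate} are finite. Then
Appendix~\ref{app:proof} applies with integrals in place of sums. To meet
power limits $P_t>\E X_t^2$, let node $t$ send zeros in place of any block
with energy above $nP_t$, and count this as an error. In the genie-aided
system of the proof, such a block occurs with probability tending to zero, by
the law of large numbers. For Gaussian inputs, the case $\E X_t^2=P_t$
follows by scaling and continuity.

Memoryless fading known at the receivers is covered by appending the gains to
the outputs. Choosing $X_t=U_t$ then gives~\cite[Theorem~4]{om}.

\subsection{Large Multiple-Relay Channels}\label{sec:large}
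The result on large networks~\cite[Theorem~5]{om} also has a short proof. As
there, the nodes lie on a line with unit spacing and have power $P$, so that
\[
Y_t=\sum_{i\ne t}\sqrt{\kappa|i-t|^{-\eta}}\,X_i+Z_t .
\]
Here $\kappa>0$, $\eta\ge2$, and $Z_t$ is Gaussian noise of variance
$N_t\in(0,N]$.

\begin{cor}
For all $T$ and $k$, the rate
$\frac12\log\big(1+\frac{\kappa P}{N+3\kappa P}\big)$ is achievable by
$k$-hop myopic decode-forward.
\end{cor}

\begin{IEEEproof}
Take the natural order, and let the $X_t=U_t$ be independent zero-mean
Gaussians of variance $P$. By independence, the $t$-th term
in~\eqref{eq:rate} is at least $I(X_{t-1};Y_t)$. The signal from node $t-1$
has power $\kappa P$. The other signals have total power at most
$\kappa P\big(2\sum_{d\ge1}d^{-2}-1\big)<3\kappa P$.
\end{IEEEproof}

\section{Conclusion}\label{sec:end}
Once codewords are read along diagonals, the error analysis of myopic
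decode-forward is that of a point-to-point code. The network enters in only
two places: the schedule determines which layers a node knows, and the chain
rule adds up what the node learns from its window.

\appendices

\section{An Example to Show that Blocks Must Be Processed on Arrival}
\label{app:example}
Let $T=5$ and $k=2$, with binary inputs and
\[
Y_2=X_1,\qquad Y_3=X_1\oplus X_4,\qquad Y_4=X_3,\qquad Y_5=X_4 .
\]
With the natural order and uniform $X_t=U_t$, every term in~\eqref{eq:rate}
equals~$1$. Keep this order and the schedule of Section~\ref{sec:myopic}, but
require each decision to be a function of two unprocessed blocks and the two
current messages.

Let $B\ge5$, and fix all messages except $w_1,w_4,w_5$. Write $\by_t[b]$ and
$\bx_t[b]$ for the signals in block $b$. If no node errs, then
$(\by_3[4],\by_3[5])$ determines all three messages, as follows. The decoder
of node~3 gives $w_4$, hence $\bx_1[4]$, hence $\bx_4[4]$. Since $\bx_4[3]$
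is constant, the decoder of node~5 gives $w_1$, hence $\bx_4[5]$, hence
$\bx_1[5]$. The decoder of node~2 then gives $w_5$. So
$1-P_e\le2^{2n}/M^3$, and such codes achieve no rate above $2/3$.

\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}
Fix $\pi$ and $p$, and rename the relays so that $\pi$ is the identity. Put
\[
R_t=I(U_{t-k:t-1};Y_t\mid U_{t:t+k-1}),\qquad
J_t=\{\max(1,t-k),\dotsc,t-1\}.
\]
It suffices to achieve each $R$ with $0<R<\min_tR_t$. Choose $R'$ with
$R<R'<\min_tR_t$, and fix $B$ with $BR'\ge(B+T-2)R$. Let
$M=\lceil2^{nR'}\rceil$. We show that $P_e\to0$ as $n\to\infty$.

\subsection{Codebook Generation}
For each message index $m$, value $w\in\{1,\dotsc,M\}$ and layer
$j\in\{1,\dotsc,T-1\}$, draw $\bc_j(m,w)$ independently from $p(\bu_j)$. The
\emph{codeword} of $(m,w)$ is $\bc_{1:T-1}(m,w)$. Layer $j$ of block $b$ is
\[
\bu_j[b]=\bc_j(b-j+1,\,w_{b-j+1}),
\]
and layers outside $\{1,\dotsc,T-1\}$ are constant. Each node computes the
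layers that it needs from its own estimates of the messages.

\subsection{Encoding}
In block $b$, node $t\le T-1$ sends $\bx_t[b]$, drawn from
$p(\bx_t\mid\bu_{t:t+k-1}[b])$. This involves only the current
messages~\eqref{eq:current}. Each draw is made with its own independent
random seed, and we regard the seeds as part of the random code.

\subsection{Decoding}
Consider node $t\ge2$ and message $m\in\{1,\dotsc,B\}$. This message is on
layer $j$ in block $b_j=m+j-1$. Let $\by_t[b]$ be what the node receives in
block $b$. For $j\in J_t$, let
\[
r_j(\bu_j)=p\big(\bu_j\,\big|\,\by_t[b_j],\ \bu_{j+1:t+k-1}[b_j]\big)
\]
be the posterior of layer $j$ in block $b_j$. At the end of block
$b_{t-1}=m+t-2$, the node chooses a value $w$ that maximizes
\begin{equation}\label{eq:score}
S(w)=\prod_{j\in J_t}\frac{r_j(\bc_j(m,w))}{p(\bc_j(m,w))}.
\end{equation}
A condition of probability zero can arise only after a decoding error, and
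the decision is then arbitrary.

This rule is myopic. When block $b$ arrives, the node replaces it by
\[
p\big(\bu_{t-k:t-1}\,\big|\,\by_t[b],\ \bu_{t:t+k-1}[b]\big),
\]
which consists of $n$ single-letter distributions and needs only the current
messages. At decision time, $b_j$ is among the last $k$ blocks. The node
obtains $r_j$ by conditioning the distribution stored for that block on
layers $j+1,\dotsc,t-1$, and taking the marginal of layer $j$. Those layers
carry messages among $w_{m-1},\dotsc,w_{m-k+1}$, which are then current.

\subsection{Achievable Rates and Probability of Error Analysis}
Fix the messages. Consider a \emph{genie-aided} system, in which the nodes
still make their decisions but compute all layers from the true messages.
Write each channel output as a function of the inputs and independent noise,
and run both systems with the same code and noise. They agree up to and
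including the first wrong decision, so they have the same error probability.
We work in the genie-aided system from now on, and fix $t$ and $m$.

\emph{Wrong codewords.} Let $\mathcal F$ consist of the codewords of the true
messages (including the dummy ones), the seeds and the noise. It determines
every $r_j$, and also $S(w_m)$, which is almost surely positive. For
$w\ne w_m$, the codeword of $(m,w)$ is independent of $\mathcal F$. Hence
\begin{equation}\label{eq:mean}
\E[S(w)\mid\mathcal F]
=\prod_{j\in J_t}\ \sum_{\bu_j:\,p(\bu_j)>0}r_j(\bu_j)\le1 .
\end{equation}
A wrong decision requires $S(w)\ge S(w_m)$ for some $w\ne w_m$. By Markov's
inequality and the union bound, applied given $\mathcal F$,
\begin{equation}\label{eq:error}
\Pr\{\text{node $t$ decides $w_m$ wrongly}\}
\le\E\min\Big\{1,\frac{M}{S(w_m)}\Big\}.
\end{equation}

\emph{The right codeword.} Within any one block, the layers, inputs and
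outputs are $n$ independent samples from~\eqref{eq:law}. Since
$\bc_j(m,w_m)=\bu_j[b_j]$, the logarithm of the $j$-th factor of $S(w_m)$ is
a sum of $n$ i.i.d.\ terms, each of mean
\[
I_{tj}=I(U_j;Y_t,U_{j+1:t+k-1})=I(U_j;Y_t\mid U_{j+1:t+k-1}).
\]
The second equality holds because the layers are independent. The law of
large numbers for each factor, followed by the chain rule, gives
\begin{equation}\label{eq:lln}
\frac1n\log S(w_m)\ \longrightarrow\ \sum_{j\in J_t}I_{tj}=R_t>R'
\qquad\text{in probability}.
\end{equation}

So $M/S(w_m)\to0$ in probability, and the bound~\eqref{eq:error} tends to
zero. By symmetry, this bound does not depend on the message values. There
are $B(T-1)$ decisions, a fixed number, so the average of $P_e$ over the
random code tends to zero. Some choice of codewords and seeds does at least
as well as the average. This is a deterministic $k$-hop myopic code of rate
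at least $R$, which proves Theorem~\ref{thm:main}. \hfill$\blacksquare$

\section{Two Variants of the Code}\label{app:variants}

\subsection{One Codebook}
The code in~\cite{om} cycles through $k$ codebooks. One is enough. Take
$\bc_j(m,w)=\bc_j(w)$ for all $m$. The law of each single block is unchanged,
so~\eqref{eq:lln} still holds. The argument for~\eqref{eq:error} still covers
all candidates outside $\{1,w_1,\dotsc,w_B\}$.

At most $B$ wrong candidates $w$ remain. For each of them, $\bc_j(w)$ is
independent of block $b_j$, whose $j$-th layer is $\bc_j(w_m)$. So each
factor of $S(w)$ has mean at most one, and exceeds $n$ with probability at
most $1/n$. Hence $\Pr\{S(w)>n^k\}\le k/n$. Since $S(w_m)$ grows
exponentially, these candidates too are rejected with probability tending to
one.

\subsection{Lists in Place of Posteriors}
The nodes may store lists of message indices, as in~\cite{om}. Choose
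$\delta>0$ with $R'+k\delta<\min_tR_t$, and put
$\theta_j=2^{n(I_{tj}-\delta)}$. Replace the $j$-th factor
in~\eqref{eq:score} by $\theta_j$ if it is at least $\theta_j$, and by zero
otherwise. No score increases, so the bounds~\eqref{eq:mean}
and~\eqref{eq:error} remain valid, with $M/0=\infty$. With probability
tending to one, the right score is at least $2^{n(R_t-k\delta)}$, and so
$P_e\to0$ as before. When a block arrives, node $t$ now needs to record only,
for each $j\in J_t$, which tuples of messages on layers $j,\dotsc,t-1$ reach
the threshold $\theta_j$.

\end{document}
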